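\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\SVir}{\mathrm{SVir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}\centerline{\bf\S\thesection. #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\bf UNITARY MODULES OF ARBITRARY CENTRAL CHARGE\\ OVER THE HIGHER RANK VIRASORO ALGEBRAS}
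\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract.} For every dense subgroup $M$ of $\R$ and every real $c$, the group of the higher rank Virasoro algebra $\Vir[M]$ is shown to have a continuum of inequivalent irreducible unitary representations of central charge $c$. Each of them integrates an explicit weight module. For $c\ne0$ all weight multiplicities of a unitary weight module must be infinite, and the corresponding super-Virasoro algebras have only trivial unitary weight modules. The construction rests on a formula for the Bott cocycle in terms of a unitary $1$-cocycle.

\smallskip
\noindent{\bf Keywords:} higher rank Virasoro algebra, super-Virasoro algebra, unitary weight module, Bott cocycle, almost periodic diffeomorphism.
}

\sect{Introduction}

The Virasoro algebra enters conformal field theory through its unitary modules of nonzero central charge, which come from projective representations of the diffeomorphism group of the circle [1]. Kac's conjecture on its simple modules with finite dimensional weight spaces was proved for unitary modules in [2] and in general in [3]. Replacing the index group $\Z$ by a larger group $M$ gives the higher rank Virasoro algebras [4] and super-Virasoro algebras [5]. Su [6,7] extended Kac's conjecture to these algebras, and the classification for $\Vir[M]$ was completed in [8,9].

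When $M$ is not cyclic, the central element acts as zero on every module in that classification. The unitarizable modules of highest weight type and of the intermediate series were classified by Mazorchuk [10], and they do not provide a nonzero central charge either. This leaves the question whether the central extension which defines these algebras is carried by any unitary representation of the corresponding group. We know of no earlier example. Here we construct irreducible ones for all central charges.

Let $M$ be a subgroup of $\R$ which is not cyclic, that is, a dense subgroup. Its rank is arbitrary. The Lie algebra $\Vir[M]$ has a basis $\{L_\mu,C\mid\mu\in M\}$, with $C$ central and
\begin{equation}\label{vir}
[L_\mu,L_\nu]=(\nu-\mu)L_{\mu+\nu}-\delta_{\mu+\nu,0}\frac{\mu^3}{12}C .
\end{equation}
(Using $L_0+C/24$ in place of $L_0$ gives the cocycle $\mu^3-\mu$ of [6].) If $2s\in M$, the superalgebra $\SVir[M,s]$ has in addition odd basis elements $G_\eta$, $\eta\in s+M$, with
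\[
[L_\mu,G_\eta]=\Big(\eta-\frac\mu2\Big)G_{\mu+\eta},\qquad
[G_\eta,G_\zeta]=2L_{\eta+\zeta}+\delta_{\eta+\zeta,0}\frac{\eta^2}{3}C .
\]
A {\it weight module} is a module $V$ which is the sum of the eigenspaces $V_h$ of $L_0$. We do not require these to be finite dimensional. The module is {\it unitary of central charge $c\in\R$} if $C$ acts as $c$ and $V$ has a positive definite Hermitian form with $L_\mu^*=L_{-\mu}$ (and $G_\eta^*=G_{-\eta}$ in the super case).

We define the group for a general flow. Let $X$ be a compact Hausdorff space with a continuous $\R$-action $x\mapsto x+t$ and an invariant Radon probability measure $m$. Let $\p$ be the derivative along the flow. Let $\cA$ be the space of real functions $u$ on $X$ such that all $\p^ku$, $k\ge0$, exist and are continuous, with the seminorms $\sup|\p^ku|$. An element $g$ of $\cG$ is a function $u_g\in\cA$ with $1+\p u_g>0$. We write
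\[
xg=x+u_g(x),\qquad g'=1+\p u_g,\qquad \ell_g=\log g',
\]
and we multiply by the rule $u_{gh}(x)=u_g(x)+u_h(xg)$. Each map $t\mapsto t+u_g(x+t)$ is a diffeomorphism of $\R$, and $\cG$ is a group acting on $X$ from the right. The {\it Bott cocycle} (cf.\ [11]) is
\[
B(g,h)=\int_X\ell_g(x)\,\p\big(\ell_h(xg)\big)\,dm(x).
\]
It defines the group $\widehat\cG=\cG\times\R$ with $(g,z)(h,w)=(gh,\,z+w+B(g,h))$.

For $\Vir[M]$ we take $X$ to be the compact dual of the discrete group $M$, with Haar measure $m$. Its characters are denoted by $e_\mu$, $\mu\in M$, and the flow is given by $e_\mu(x+t)=e^{i\mu t}e_\mu(x)$. The orbits are dense. The flow is free because $M$ is dense. We write $\widehat\cG[M]$ for the resulting group. It is a central extension of the group of almost periodic diffeomorphisms of $\R$ with frequencies in $M$.

A real trigonometric polynomial $f=\sum f_\mu e_\mu$ defines a one-parameter subgroup $g_t$ of $\cG$, the flow of $f\p$. It has a unique smooth lift to a one-parameter subgroup $\exp(tf)=(g_t,z(t))$ with $z'(0)=0$. We say that a unitary representation $R$ of $\widehat\cG[M]$ {\it integrates} a unitary module $V$ of central charge $c$ if the following hold: $R$ acts on the completion of $V$; $R(\id,z)=e^{icz/24}$; and for each such $f$, the closure of the operator $i\sum f_\mu L_\mu$ on $V$ is the generator of $R(\exp tf)$. Our main result is the following.

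\begin{theorem}\label{main}
Let $M$ be a dense subgroup of $\R$. For all $\kappa>0$ and $\gamma,a\in\R$ there is a strongly continuous unitary representation $R_{\kappa,\gamma,a}$ of $\widehat\cG[M]$ with these properties.

{\rm(i)} It integrates a unitary weight $\Vir[M]$-module with central charge $24\kappa\gamma$ and set of weights $a+M$.

{\rm(ii)} It is irreducible.

{\rm(iii)} $R_{\kappa,\gamma,a}\cong R_{\kappa',\gamma',a'}$ if and only if $\kappa=\kappa'$, $\gamma=\gamma'$ and $a-a'\in M$.

In particular, every real central charge occurs, with every coset of $M$ as set of weights, in a continuum of inequivalent irreducible unitary representations.
\end{theorem}

Irreducibility means the absence of proper nonzero closed invariant subspaces. We do not assert that the weight modules are algebraically simple. The next theorem shows that one cannot ask for a finite multiplicity, for positive energy, or for supersymmetry.

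\begin{theorem}\label{sharp}
Let $M$ be a dense subgroup of $\R$.

{\rm(i)} If $V$ is a unitary weight $\Vir[M]$-module with $c\neq0$ and $V_a\ne0$, then $\dim V_h=\infty$ for all $h\in a+M$.

{\rm(ii)} $\Vir[M]$ acts as zero on a unitary weight module whose weights are bounded above or below. The superalgebra $\SVir[M,s]$ acts as zero on every unitary weight module.
\end{theorem}

The difficulty is that $\Vir[M]$ contains, for each positive $\mu\in M$, a Virasoro algebra of central charge $c\mu$. This charge can be arbitrarily small, while positive energy representations have no central charge in $(0,\frac12)$ [12]. We therefore need representations whose central charge can be divided indefinitely. They come from the following formula, which holds for every flow, including the rotation of the circle. Inner products are linear in the second argument.

\begin{theorem}\label{bott}
Let $(X,m)$ be any flow as above, $\kappa>0$ and $\gamma\in\R$. There are a unitary representation $\pi$ of $\cG$ on a Hilbert space $H$, a map $b:\cG\to H$ with $b(gh)=b(g)+\pi(g)b(h)$, and a function $\tau:\cG\to\R$ such that
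\begin{equation}\label{key}
\im\la b(g),\pi(g)b(h)\ra=\tau(g)+\tau(h)-\tau(gh)-\kappa\gamma B(g,h).
\end{equation}
Moreover $\widehat\cG$ has a strongly continuous unitary representation on the Fock space of $H$ in which $(\id,z)$ acts as $e^{i\kappa\gamma z}$.
\end{theorem}

For the circle and $\gamma=0$, our $b$ is the Liouville cocycle used by Reznikov [13] and Navas [14]. Cocycles of this kind belong to Neretin's almost invariant structures [15]. The passage from a cocycle to Fock space, and its use for current groups, go back to Araki [16] and to Vershik, Gelfand and Graev [17]. The study of a representation through weak limits of its operators is also a known method [15]. The contributions here are the identity (\ref{key}), which we have not found in the literature, and the construction and analysis of the representations in higher rank.

\sect{The Bott cocycle}

In this section we prove Theorem \ref{bott} and define $R_{\kappa,\gamma,a}$. The flow is arbitrary.

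For $F\in C(X)$, the function $F(xg)g'(x)-F(x)$ is the flow derivative of $\int_0^{u_g(x)}F(x+t)\,dt$. Since $m$ is invariant, it follows that
\begin{equation}\label{change}
\int F(xg)\,g'(x)\,dm=\int F\,dm .
\end{equation}
We regard a point $y=(x,r)$ of $Y=X\times(0,\infty)$ as the interval from $x$ to $x+r$ on an orbit. The group acts on $Y$ from the right by
\[
(x,r)g=(xg,r_g),\qquad r_g=r_g(x)=r+u_g(x+r)-u_g(x)=\int_0^rg'(x+t)\,dt .
\]
Put $d\lambda=\kappa\,r^{-2}\,dm\,dr$, $H=L^2(Y,\lambda)$ and
\begin{equation}\label{sigma}
\sigma_g(x,r)=g'(x)^{\frac12-i\gamma}\;g'(x+r)^{\frac12+i\gamma}\;\frac r{r_g}.
\end{equation}
The chain rule gives $\sigma_{gh}(y)=\sigma_g(y)\sigma_h(yg)$. From (\ref{change}) and $\p r_g/\p r=g'(x+r)$ we get
\begin{equation}\label{changeY}
\int F(yg)\,|\sigma_g(y)|^2\,d\lambda=\int F\,d\lambda .
\end{equation}
Hence $(\pi(g)F)(y)=\sigma_g(y)F(yg)$ is a unitary representation of $\cG$ on $H$.

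Call a subset of $\cG$ {\it bounded} if $g'$, $1/g'$, $\p g'$ and $\p^2g'$ are uniformly bounded on it. The estimates below are uniform on bounded sets. The function $\sigma_g$ is bounded on $Y$. Both $(g'(x)g'(x+r))^{1/2}$ and $r_g/r$ equal $g'(x)\big(1+\frac r2\p\ell_g(x)+O(r^2)\big)$ as $r\to0$. Therefore
\begin{equation}\label{taylor}
\sigma_g(x,r)=1+i\gamma r\,\p\ell_g(x)+O(r^2).
\end{equation}
It follows that
\[
b(g)=\sigma_g-1
\]
lies in $H$, although the constant $1$ does not. Clearly $b(gh)=b(g)+\pi(g)b(h)$. Define
\[
k_g=-\tfrac12|\sigma_g-1|^2+i\big(\im\sigma_g-\gamma r\,\p\ell_g(x)\,1_{r\le1}\big).
\]
By (\ref{taylor}), $k_g=O(\min(r^2,1))$, which is $\lambda$-integrable. We define $\psi$ and $\tau$ by
\[
\psi(g)=\int k_g\,d\lambda=-\tfrac12\|b(g)\|^2+i\tau(g).
\]
Let $Y_\varepsilon=X\times(\varepsilon,\infty)$. Since $\int\p\ell_g\,dm=0$, we have
\begin{equation}\label{tau}
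\tau(g)=\lim_{\varepsilon\to0}\int_{Y_\varepsilon}\im\sigma_g\,d\lambda .
\end{equation}
In general this integral converges only conditionally. The Bott cocycle will appear because the cutoff is not invariant.

\medskip\noindent{\bf Proof of Theorem \ref{bott}.}
Since $\pi(g)b(h)=\sigma_{gh}-\sigma_g$, the left side of (\ref{key}) is the integral of
\[
\im\big((\bar\sigma_g-1)(\sigma_{gh}-\sigma_g)\big)=|\sigma_g(y)|^2\im\sigma_h(yg)-\im\sigma_{gh}(y)+\im\sigma_g(y).
\]
Integrate over $Y_\varepsilon$ and apply (\ref{changeY}) to the first term. By (\ref{tau}), the left side of (\ref{key}) equals
\[
\tau(g)+\tau(h)-\tau(gh)+\lim_{\varepsilon\to0}\Big(\int_{Y_\varepsilon g}-\int_{Y_\varepsilon}\Big)\im\sigma_h\,d\lambda .
\]
The fibre of $Y_\varepsilon g$ over $xg$ is $(\varepsilon_g(x),\infty)$, and $\varepsilon_g(x)/\varepsilon\to g'(x)$ uniformly. By (\ref{change}) and (\ref{taylor}), the difference of the two integrals is
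\begin{align*}
&\kappa\int_Xg'(x)\int_{\varepsilon_g(x)}^{\varepsilon}\Big(\frac{\gamma\,(\p\ell_h)(xg)}r+O(1)\Big)dr\,dm\\
&\qquad\longrightarrow\ -\kappa\gamma\int_X\ell_g(x)\,(\p\ell_h)(xg)\,g'(x)\,dm=-\kappa\gamma B(g,h).
\end{align*}
This proves (\ref{key}). It also shows that $B$ is a $2$-cocycle, since the left side of (\ref{key}) is one.

Let $\cF$ be the symmetric Fock space of $H$. The vectors $E(\xi)=\sum_n\xi^{\otimes n}/\sqrt{n!}$ depend holomorphically on $\xi\in H$ and satisfy $\la E(\eta),E(\xi)\ra=e^{\la\eta,\xi\ra}$. They span a dense subspace when $\xi$ runs through a dense subset of $H$. For $v\in H$ and a unitary operator $A$ on $H$, the formula
\[
W(v,A)E(\xi)=\exp\big(-\tfrac12\|v\|^2-\la v,A\xi\ra\big)\,E(A\xi+v)
\]
defines a unitary operator on $\cF$, and
\[
W(v,A)\,W(v',A')=e^{-i\im\la v,Av'\ra}\,W(v+Av',AA').
\]
Put $U(g)=e^{i\tau(g)}W(b(g),\pi(g))$. By (\ref{key}), $U(g)U(h)=e^{i\kappa\gamma B(g,h)}U(gh)$. So $(g,z)\mapsto e^{i\kappa\gamma z}U(g)$ is a unitary representation of $\widehat\cG$.

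Its matrix coefficients are $\la E(\eta),U(g)E(\xi)\ra=\exp K_g(\eta,\xi)$, where
\begin{equation}\label{K}
K_g(\eta,\xi)=\psi(g)+\la\eta,b(g)\ra+\la b(g^{-1}),\xi\ra+\la\eta,\pi(g)\xi\ra .
\end{equation}
Here we used $b(g^{-1})=-\pi(g)^{-1}b(g)$. For fixed $\xi,\eta\in C_c(Y)$ we can write $K_g(\eta,\xi)=\int Q_g\,d\lambda$ with
\begin{equation}\label{Q}
Q_g(y)=k_g+\bar\eta\,(\sigma_g-1)+(\bar\eta-\bar\sigma_g+1)\,\sigma_g\,\xi(yg)=O(\min(r^2,1)),
\end{equation}
uniformly on bounded sets. The group $\cG$ is metrizable and convergent sequences are bounded. By dominated convergence $K_g(\eta,\xi)$ is continuous in $g$. So $U$ is weakly continuous, and hence strongly continuous. \qed

\medskip
By (\ref{change}), the formula
\[
(\varpi_a(g)F)(x)=g'(x)^{1/2}\,e^{iau_g(x)}\,F(xg)
\]
defines a continuous unitary representation $\varpi=\varpi_a$ of $\cG$ on $L^2(X)$. For $\Vir[M]$ it corresponds to a module of the intermediate series. We define
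\[
R_{\kappa,\gamma,a}(g,z)=e^{i\kappa\gamma z}\,U(g)\otimes\varpi_a(g)\quad\text{on }\cF\otimes L^2(X),
\]
and write $R(g)$ for $R_{\kappa,\gamma,a}(g,0)$.

\sect{The weight modules}

From now on $X$ is the dual of $M$. This section proves Theorem \ref{main}(i).

Let $\cB$ be the Fr\'echet algebra of functions $F$ on $X\times[0,\infty)$ such that all $\p^j\p_r^kF$ exist and are continuous and bounded. Let $\cE$ be the ideal of those which vanish at $r=0$. The inclusion $\cE\subset H$ is continuous, because $\|F\|^2\le\kappa(\sup|F|^2+\sup|\p_rF|^2)$. Since $r_g/r=\int_0^1g'(x+tr)\,dt$, we have $\sigma_g\in\cB$. Thus $b(g)\in\cE$ and $\pi(g)\cE=\cE$. Let $\cE_0$ be the span of the elements of $\cE$ of the form $e_\mu(x)\varphi(r)$. It is dense in $H$. Let $\CC[M]$ be the span of the $e_\mu$, and put
\[
V=\mathrm{Sym}(\cE_0)\otimes\CC[M]\ \subset\ \cF\otimes L^2(X).
\]

For a trigonometric polynomial $f$ define $\beta_f=\beta^0_f+i\gamma\beta^1_f\in\cE_0$ by
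\[
\beta^0_f=\frac{\p f(x)+\p f(x+r)}2-\frac{f(x+r)-f(x)}r,\qquad \beta^1_f=\p f(x+r)-\p f(x),
\]
and put
\[
\pi_f=f(x)\p+\big(f(x+r)-f(x)\big)\p_r+\beta_f,\qquad \varpi_f=f\p+\tfrac12(\p f)+iaf .
\]
Let $A^+(v)$ and $A^-(v)$ be the creation and annihilation operators, so that $[A^-(v),A^+(v')]=\la v,v'\ra$. Let $d\Gamma(\pi_f)$ be the extension of $\pi_f$ to a derivation of the symmetric algebra. For real $f$ we define an operator on $V$ by
\begin{equation}\label{D}
D(f)=\big(d\Gamma(\pi_f)+A^+(\beta_f)-A^-(\beta_f)\big)\otimes1+1\otimes\varpi_f .
\end{equation}
We extend $D$ complex linearly in $f$ and set $L_\mu=-iD(e_\mu)$.

\begin{lemma}\label{module}
These operators make $V$ a unitary weight $\Vir[M]$-module with central charge $24\kappa\gamma$ and set of weights $a+M$.
\end{lemma}

\noindent{\bf Proof.} Let $f,k$ be real and $[f,k]=f\p k-k\p f$. The operator $r^{-1}\pi_f\,r$ is the sum of the usual actions of $f\p$ on densities of degrees $\frac12-i\gamma$ and $\frac12+i\gamma$ at the two endpoints $x$ and $x+r$. Hence $[\pi_f,\pi_k]=\pi_{[f,k]}$. Since $\beta_f=\pi_f1$, this gives $\pi_f\beta_k-\pi_k\beta_f=\beta_{[f,k]}$. Similarly $[\varpi_f,\varpi_k]=\varpi_{[f,k]}$.

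The operators $\pi_f$ and $\varpi_f$ are skew-symmetric on $\cE$ and $\CC[M]$, by integration by parts. So $D(f)$ is skew-symmetric, which means $L_\mu^*=L_{-\mu}$. We also have $[d\Gamma(\pi_f),A^\pm(v)]=A^\pm(\pi_fv)$. Therefore
\begin{equation}\label{comm}
[D(f),D(k)]-D([f,k])=-2i\im\la\beta_f,\beta_k\ra=-2i\gamma\int(\beta^0_f\beta^1_k-\beta^1_f\beta^0_k)\,d\lambda .
\end{equation}
The first and last expressions are complex bilinear, so we may take $f=e_\mu$, $k=e_\nu$ in them. The integral vanishes unless $\nu=-\mu\neq0$. With $z=\mu r/2$ and $S(z)=(\sin z)/z$ we have
\[
\beta^0_{e_\mu}=i\mu zS'(z)\,e^{iz}e_\mu(x),\qquad\beta^1_{e_\mu}=-2\mu zS(z)\,e^{iz}e_\mu(x).
\]
The functions for $-\mu$ are the complex conjugates of these. Since $S(0)=1$ and $S(\pm\infty)=0$, the integral in (\ref{comm}) for $\nu=-\mu$ is
\[
-4i\kappa\mu^2\int_0^\infty z^2S(z)S'(z)\,\frac{dr}{r^2}=-i\kappa\mu^3\int_0^\infty\frac d{dr}\big(S(z)^2\big)\,dr=i\kappa\mu^3 .
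\]
Thus $[D(e_\mu),D(e_\nu)]=i(\nu-\mu)D(e_{\mu+\nu})+2\kappa\gamma\mu^3\delta_{\mu+\nu,0}$. This is (\ref{vir}) with $C=24\kappa\gamma$.

Finally $\beta_1=0$, $\pi_1=\p$ and $\varpi_1=\p+ia$. So $L_0$ is diagonalizable, and its eigenvalues are the elements of $a+M$. \qed

\begin{lemma}\label{integrate}
The representation $R_{\kappa,\gamma,a}$ integrates $V$.
\end{lemma}

\noindent{\bf Proof.} Let $f$ be real and let $g_t$ be the flow of $f\p$. The function $f$ comes from a smooth function on a finite dimensional torus, and $u_{g_t}$ is smooth on that torus jointly with $t$. So $t\mapsto\sigma_{g_t}$ and $t\mapsto\pi(g_t)\xi$, for $\xi\in\cE$, are smooth curves in $\cB$. Their derivatives at $0$ are $\beta_f$ and $\pi_f\xi$.

We check that $\tau(g_t)=O(t^2)$. The function $q_t(r)=\int\im\sigma_{g_t}(x,r)\,dm$ vanishes to second order at $r=0$, by (\ref{taylor}). So (\ref{tau}) gives $|\tau(g_t)|\le\kappa(\sup|q_t|+\sup|\p_r^2q_t|)$. This is $O(t^2)$, since $\sigma_{g_t}=1+t\beta_f+O(t^2)$ in $\cB$ and $\int\beta_f\,dm=0$ for each $r$.

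Let $\mathcal D$ be the span of the vectors $E(\xi)\otimes F$ with $\xi\in\cE$ and $F\in\cA+i\cA$. By the above, $R(\exp tf)(E(\xi)\otimes F)$ is differentiable at $t=0$, with derivative
\begin{equation}\label{der}
\big(A^+(\pi_f\xi+\beta_f)-\la\beta_f,\xi\ra\big)E(\xi)\otimes F+E(\xi)\otimes\varpi_fF .
\end{equation}
The space $\mathcal D$ is dense and invariant under the group. A dense invariant subspace of the domain of the generator of a unitary one-parameter group is a core [18, Theorem VIII.11]. So $\mathcal D$ is a core.

If $\xi\in\cE_0$ and $F\in\CC[M]$, truncating the series $E(\xi)$ shows that the closure of $D(f)$ is defined on $E(\xi)\otimes F$ and is given by (\ref{der}). For general $\xi$ and $F$, use the partial sums of their Fourier series in $x$. These are orthogonal projections which commute with $\p$ and with $\min(r,1)\p_r$. Both $\p\xi$ and $\min(r,1)\p_r\xi$ lie in $H$, and $f(x+r)-f(x)=O(\min(r,1))$. Hence the partial sums converge in the graph norms of $\pi_f$ and $\varpi_f$.

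So the closure of $D(f)$ agrees with the generator on $\mathcal D$, and therefore extends it. A skew-adjoint operator has no proper skew-symmetric extension, so the two are equal. \qed

\sect{Irreducibility}

This section proves parts (ii) and (iii) of Theorem \ref{main}. Large frequencies in $M$ will give the irreducibility of $\pi$. Small frequencies, which do not exist in a cyclic group, will carry it over to the Fock space.

Let $\cM$ be the von Neumann algebra generated by $R(\cG)$. For a finitely supported probability measure $\omega$ on $\cG$, we write $\pi(\omega)$, $\varpi(\omega)$, $b(\omega)$ for the corresponding averages. The unit circle $\T$ carries its Haar probability measure $d\theta$.

\medskip\noindent{\bf Proof of Theorem \ref{main}(ii),(iii).} We first establish four claims.

\medskip
{\bf Claim 1.} {\it The representations $\pi$ and $\varpi$ are irreducible, and $b$ is unbounded.}

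\medskip
For $-1<t<1$ put
\begin{equation}\label{Phi}
\Phi_\gamma(t)=\int_\T(1+t\re\theta)^{\frac12-i\gamma}\,d\theta=1-\frac{1+4\gamma^2}{16}\,t^2+O(t^4).
\end{equation}
Let $p\in\cA$ with $\sup|p|<1$. Choose $\mu_n\in M$ with $\mu_n\to+\infty$, and put $u_{g_n}=\mu_n^{-1}p\,\im e_{\mu_n}$. Then $u_{g_n}\to0$ uniformly and $g_n'=1+p\re e_{\mu_n}+O(\mu_n^{-1})$, so $g_n\in\cG$ for large $n$. Uniformly on compact subsets of $Y$ we have $yg_n\to y$ and
\[
\sigma_{g_n}(x,r)=\big(1+p(x)\re\theta_1\big)^{\frac12-i\gamma}\big(1+p(x+r)\re\theta_2\big)^{\frac12+i\gamma}+o(1),
\]
where $\theta_1=e_{\mu_n}(x)$ and $\theta_2=e_{\mu_n}(x)e^{i\mu_nr}$. For $(j,k)\ne(0,0)$, the integral of $\theta_1^j\theta_2^k$ against a function in $C_c(Y)$ tends to $0$, by the Riemann--Lebesgue lemma on $X\times\R$. Approximating uniformly by Laurent polynomials in $\theta_1,\theta_2$ with coefficients continuous in $y$, we find that $\sigma_{g_n}$, tested against $C_c(Y)$, tends to
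\[
\Psi_p(x,r)=\Phi_\gamma(p(x))\,\overline{\Phi_\gamma(p(x+r))}.
\]
It follows that
\begin{equation}\label{osc}
\pi(g_n)\longrightarrow\text{multiplication by }\Psi_p\quad\text{weakly.}
\end{equation}
If $p$ is a small nonzero constant, then $b(g_n)$, tested against $C_c(Y)$, tends to the nonzero constant $|\Phi_\gamma(p)|^2-1$. This constant is not in $H$, so $b$ is unbounded.

Since the flow is free, a point $(x,r)\in Y$ is determined by the two-element set $\{x,x+r\}$. Given $y\neq y'$, choose an endpoint of $y$ which is not an endpoint of $y'$. Take $p$ small, nonzero at that point, and zero at the other endpoints of $y$ and $y'$. Then $\Psi_p(y)\ne1=\Psi_p(y')$. So the $\Psi_p$ separate the points of $Y$.

By the Stone--Weierstrass theorem, the unital $C^*$-algebra generated by the $\Psi_p$ restricts onto $C(X\times[1/n,n])$ for each $n$. So every function in $C_c(Y)$ is a bounded pointwise limit of a sequence in this algebra. Hence $\pi(\cG)''$ contains the maximal abelian algebra $L^\infty(Y)$.

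An operator commuting with $\pi$ is therefore multiplication by a function $\varphi$, with $\varphi(yg)=\varphi(y)$ almost everywhere for each $g$. Taking translations for $g$ and expanding in the $e_\mu$, we see that $\varphi$ depends only on $r$. For $\chi\in C_c^\infty(0,\infty)$, the integral $\int\varphi(r_g(x))\chi(r)\,dr$ is continuous in $x$, so it equals $\int\varphi\chi\,dr$ for all $x$. Fix $x$, take $u_g=tf$ with $f\in\cA$, and differentiate at $t=0$. We obtain
\[
\big(f(x+r)-f(x)\big)\,\varphi'(r)=0
\]
as distributions. For each $r>0$ some $f$ makes the first factor nonzero. Thus $\varphi$ is constant, and $\pi$ is irreducible.

In the same way $\varpi(g_n)$ tends weakly to multiplication by $\Phi_0(p(x))$, and these functions separate the points of $X$. An operator commuting with $\varpi$ is then multiplication by a function invariant under the flow, and so is a scalar. This proves Claim 1.

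\medskip
Let $\Sigma\subset\cG$ consist of the translations by $1$ and by $\sqrt2$, and one element $g_0$ with $g_0'\not\equiv1$. Put
\[
\rho=\tfrac12\delta_{\id}+\tfrac1{12}\sum_{g\in\Sigma}(\delta_g+\delta_{g^{-1}}).
\]
This measure does not depend on $\kappa,\gamma,a$.

\medskip
{\bf Claim 2.} {\it We have $\|\pi(\rho)\|<1$ and $\|\varpi(\rho)\|<1$.}

\medskip
We have $\pi(\rho)\ge0$ and $\la F,(1-\pi(\rho))F\ra=\frac1{12}\sum_{g\in\Sigma}\|\pi(g)F-F\|^2$. If $\|\pi(\rho)\|=1$, there are unit vectors $F_n$ with $\|\pi(g)F_n-F_n\|\to0$ for all $g\in\Sigma$. Project the measures $|F_n|^2\lambda$ to $X$ and take a weak-$*$ cluster point. By (\ref{changeY}) it is a probability measure invariant under $\Sigma$. The two translations generate a dense subgroup of $X$, so this measure is $m$. But (\ref{change}) shows that $g_0$ does not preserve $m$, a contradiction. The proof for $\varpi$ is the same. This proves Claim 2.

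\medskip
The next claim says that the {\it logarithms} of the matrix coefficients of $U$ may be averaged without leaving $\cM$.

\medskip
{\bf Claim 3.} {\it For each finitely supported probability measure $\omega$ on $\cG$ there is $T(\omega)\in\cM$ such that, for all $\xi,\eta\in H$ and $F_1,F_2\in L^2(X)$,
\begin{equation}\label{T}
\big\la E(\eta)\otimes F_1,\ T(\omega)\,(E(\xi)\otimes F_2)\big\ra=\exp\Big(\int K_g(\eta,\xi)\,d\omega(g)\Big)\,\la F_1,\varpi(\omega)F_2\ra .
\end{equation}
A unitary equivalence between two of the representations $R_{\kappa,\gamma,a}$ intertwines their operators $T(\omega)$.}

\medskip
Write $\omega=\sum_jt_j\delta_{h_j}$. Let $\{\varphi_j\}$ be a smooth nonnegative partition of unity on $\T$. The condition $1+\p u>0$ is convex, so $u_{h(\theta)}=\sum_j\varphi_j(\theta)u_{h_j}$ defines a loop $h(\theta)$ in $\cG$. Since $M$ is dense, we can choose nonzero $\mu_n\in M$ with $\mu_n\to0$. Define a new sequence $g_n$ by
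\[
u_{g_n}(x)=\sum_j\varphi_j\big(e_{\mu_n}(x)\big)\,u_{h_j}(x).
\]
The flow derivatives of $\varphi_j\circ e_{\mu_n}$ are $O(|\mu_n|)$. So for large $n$ the $g_n$ lie in $\cG$ and form a bounded set.

Fix $\xi,\eta\in C_c(Y)$. The value $Q_g(x,r)$ in (\ref{Q}) depends on $g$ only through the five numbers
\[
u_g(x),\quad u_g(x+r),\quad g'(x),\quad g'(x+r),\quad\p g'(x),
\]
and it depends on them continuously. For fixed $(x,r)$, these numbers for $g_n$ and for $h(\theta)$ with $\theta=e_{\mu_n}(x)$ stay in a compact set and differ by $O(|\mu_n|(1+r))$. By (\ref{Q}) and dominated convergence,
\[
K_{g_n}(\eta,\xi)-\int_XN\big(x,e_{\mu_n}(x)\big)\,dm\longrightarrow0,\quad\text{where }N(x,\theta)=\kappa\int_0^\infty Q_{h(\theta)}(x,r)\,\frac{dr}{r^2}.
\]
The function $N$ is continuous on $X\times\T$. For every continuous $N$,
\[
\int_XN\big(x,e_{\mu_n}(x)\big)\,dm\longrightarrow\int_X\int_\T N(x,\theta)\,d\theta\,dm .
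\]
Indeed, it suffices to check this for $N=e_\mu(x)\theta^k$, and for $(\mu,k)\ne(0,0)$ we have $\mu+k\mu_n\ne0$ for all large $n$. Hence
\[
K_{g_n}(\eta,\xi)\longrightarrow\int_\T K_{h(\theta)}(\eta,\xi)\,d\theta .
\]
The same argument, without the variable $r$, gives $\la F_1,\varpi(g_n)F_2\ra\to\int_\T\la F_1,\varpi(h(\theta))F_2\ra\,d\theta$ for $F_1,F_2\in C(X)$. So the matrix coefficients of the unitary operators $R(g_n)$ converge on a total set, and $R(g_n)$ converges weakly to a contraction in $\cM$.

Now let the $\varphi_j$ tend almost everywhere to the indicator functions of disjoint arcs of measures $t_j$. The function $K_g(\eta,\xi)$ is continuous on the compact convex hull of the $u_{h_j}$. So these contractions converge weakly to an operator $T(\omega)$ satisfying (\ref{T}) for our test vectors, and by continuity for all vectors. The group elements used in these limits do not depend on $\kappa,\gamma,a$, which gives the last assertion. This proves Claim 3.

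\medskip
By Claim 2 we may define
\[
\xi_0=(1-\pi(\rho))^{-1}b(\rho),\qquad b_0(g)=b(g)+\pi(g)\xi_0-\xi_0 .
\]
Then $b_0$ is a cocycle with $b_0(\rho)=0$. It is not identically zero, since $b$ is unbounded. Put $E_0(\xi)=W(\xi_0,1)E(\xi)$, and let $P$ be the orthogonal projection onto $\CC E_0(0)$. Since $\omega$ has mass one, (\ref{T}) remains true with $E$ replaced by $E_0$ and $K_g$ replaced by
\begin{align}
K^0_g(\eta,\xi)&=K_g(\eta+\xi_0,\xi+\xi_0)-\|\xi_0\|^2-\la\eta,\xi_0\ra-\la\xi_0,\xi\ra\notag\\
&=\psi_0(g)+\la\eta,b_0(g)\ra+\la b_0(g^{-1}),\xi\ra+\la\eta,\pi(g)\xi\ra ,\label{K0}
\end{align}
where $\psi_0(g)=K_g^0(0,0)$. In particular $U(g)E_0(0)=e^{\psi_0(g)}E_0(b_0(g))$. This is a unit vector, so
\begin{equation}\label{compress}
(P\otimes1)R(g)(P\otimes1)=e^{\psi_0(g)}\,P\otimes\varpi(g),\qquad\re\psi_0(g)=-\tfrac12\|b_0(g)\|^2 .
\end{equation}

\medskip
{\bf Claim 4.} {\it Let $\omega_n=\frac1n\delta_{\id}+(1-\frac1n)\rho^{*n}$. Suitable scalar multiples of $T(\omega_n)$ converge in norm to $P\otimes1$. In particular $P\otimes1\in\cM$.}

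\medskip
The cocycle identity gives $b_0(\omega*\omega')=b_0(\omega)+\pi(\omega)b_0(\omega')$, so $b_0(\omega_n)=0$. The measure $\omega_n$ is invariant under inversion. Hence both middle terms of (\ref{K0}) have average zero, and
\[
T(\omega_n)=\exp\Big(\int\psi_0\,d\omega_n\Big)\ \Gamma_0(\pi(\omega_n))\otimes\varpi(\omega_n),
\]
where $\Gamma_0(A)E_0(\xi)=E_0(A\xi)$. The operator $\Gamma_0(A)$ is conjugate under $W(\xi_0,1)$ to $\bigoplus_{k\ge0}A^{\otimes k}$. So $\|\Gamma_0(A)-P\|\le\|A\|$ for a contraction $A$. By Claim 2, $\pi(\omega_n)\to0$ and $n\,\varpi(\omega_n)\to1$ in norm. This proves Claim 4.

\medskip
We now prove (ii). Let $\mathcal N$ be the smallest closed $\cM$-invariant subspace containing $E_0(0)\otimes L^2(X)$. By (\ref{T}) and (\ref{K0}), $T(\omega)(E_0(0)\otimes F)$ equals $E_0(b_0(\omega))\otimes\varpi(\omega)F$ up to a nonzero factor. Take
\[
\omega=\Big(1-\sum_jt_j\Big)\delta_{\id}+\sum_jt_j\delta_{h_j},\qquad t_j\ge0,\quad\sum_jt_j<\tfrac12 .
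\]
Then $\varpi(\omega)$ is invertible, so $\mathcal N$ contains $E_0(\sum_jt_jb_0(h_j))\otimes L^2(X)$. As $E_0$ is holomorphic, this holds for all complex $t_j$. The span of $b_0(\cG)$ is nonzero and $\pi$-invariant, so it is dense in $H$ by Claim 1. Hence $\mathcal N$ is the whole space.

Let $Z$ commute with $\cM$. By Claim 4 it preserves $E_0(0)\otimes L^2(X)$. By (\ref{compress}) it commutes there with $\varpi$, so it acts there as a scalar. It then acts as the same scalar on $\mathcal N$. This proves (ii).

For (iii), multiplication by $e_\mu$ intertwines $\varpi_{a+\mu}$ with $\varpi_a$, so the conditions are sufficient. Conversely, let $J$ be a unitary equivalence, and mark the objects of the second representation by primes. The action of the centre gives $\kappa\gamma=\kappa'\gamma'$. The eigenvalues of the translation group give $a-a'\in M$.

By Claims 3 and 4, the nonzero projections $J(P\otimes1)J^{-1}$ and $P'\otimes1$ are limits of scalar multiples of the same sequence of operators. So they are proportional, and hence equal. Taking norms in (\ref{compress}) gives $\|b_0(g)\|=\|b_0'(g)\|$ for all $g$. We have
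\[
\|b_0(g)-b_0(h)\|=\|b_0(h^{-1}g)\|,\qquad\pi(g)b_0(h)=b_0(gh)-b_0(g).
\]
So these norms determine the numbers $\re\la b_0(h),\pi(g)b_0(h)\ra$. Fix $h$ with $b_0(h)\ne0$, and let $g$ run through the sequence in (\ref{osc}) with $p$ constant. We obtain $|\Phi_\gamma(p)|^2=|\Phi_{\gamma'}(p)|^2$, and then $\gamma^2=\gamma'^2$ by (\ref{Phi}). Together with $\kappa\gamma=\kappa'\gamma'$ this gives $\gamma=\gamma'$. For fixed $\gamma$, the function $b_0(h)$ on $Y$ does not depend on $\kappa$, so $\|b_0(h)\|^2$ is proportional to $\kappa$. Hence $\kappa=\kappa'$.

With Lemmas \ref{module} and \ref{integrate}, the proof of Theorem \ref{main} is complete. \qed

\sect{Weight multiplicities and the super-Virasoro algebras}

It remains to prove Theorem \ref{sharp}. Let $V$ be a unitary weight $\Vir[M]$-module of central charge $c$. For positive $\mu\in M$, the operators
\[
d_k=\mu^{-1}L_{k\mu}+\delta_{k,0}\,\frac{c\mu}{24},\qquad k\in\Z,
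\]
satisfy $[d_j,d_k]=(k-j)d_{j+k}-\delta_{j+k,0}\,c\mu(j^3-j)/12$. They make $V$ a unitary module of central charge $c\mu$ over the ordinary Virasoro algebra. Call $\mu$ {\it small} if $|c|\mu<\frac12$. We use two known facts about the ordinary Virasoro algebra.

\smallskip
(A) A unitary highest or lowest weight module whose central charge has absolute value less than $\frac12$ is the trivial module. In particular its central charge is $0$ [12,19].

(B) A simple unitary weight module with finite dimensional weight spaces is a highest weight module, a lowest weight module, or a module of the intermediate series. In the last case its central charge is $0$ [2].

\begin{lemma}\label{inj}
Let $c\ne0$ and let $\mu$ be small. For each $h\in\R$ and either choice of sign, the map $(d_{\pm1},d_{\pm2}):V_h\to V_{h\pm\mu}\oplus V_{h\pm2\mu}$ is injective.
\end{lemma}

\noindent{\bf Proof.} A nonzero vector in the kernel would generate a unitary highest or lowest weight module of central charge $c\mu\neq0$. This contradicts (A). \qed

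\medskip
The computation in the next proof is taken from Mazorchuk and Zhao [20].

\begin{lemma}\label{gap}
Let $c\ne0$ and $\dim V_h<\infty$. There is $\mu_0>0$ such that $V_{h+\mu}=0$ for all $\mu\in M\cap(0,\mu_0)$.
\end{lemma}

\noindent{\bf Proof.} The eigenvalue of $d_0$ on $V_{h+\mu}$ is $\Delta=1+h/\mu+c\mu/24$. As $\mu\to0$, $|\Delta|$ tends to infinity if $h\ne0$. If $h=0$, then $\Delta$ tends to $1$ and differs from $1$. So we can choose $\mu_0$ such that every $\mu\in M\cap(0,\mu_0)$ is small and has $\Delta\notin\{0,1,2\}$. Fix such a $\mu$.

Suppose that $v\in V_{h-\mu}$ satisfies $d_1v=0$ and $d_{-1}d_2v=0$, and put $w=d_2v$. From $d_1v=0$ we get
\[
d_1^3w=6d_5v,\qquad d_2d_1w=d_2d_3v,\qquad d_3w=d_2d_3v-d_5v .
\]
Hence $(d_1^3-6d_2d_1+6d_3)w=0$. From $d_{-1}w=0$ and $d_0w=\Delta w$ we get
\begin{gather*}
d_{-1}^3d_1^3w=24\Delta(\Delta+1)(2\Delta+1)w,\\
d_{-1}^3d_2d_1w=(36\Delta^2+12\Delta)w,\qquad d_{-1}^3d_3w=24\Delta w .
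\end{gather*}
Therefore $48\Delta(\Delta-1)(\Delta-2)w=0$. So $w=0$, and then $v=0$ by Lemma \ref{inj}. This shows that $\dim V_{h-\mu}\le2\dim V_h$.

Now $V_{h-\mu}$ and $V_h$ are finite dimensional, so Lemma \ref{inj} shows that all $V_{h+k\mu}$, $k\in\Z$, are finite dimensional. Their sum is a unitary Virasoro module. It is completely reducible, since every submodule has an orthogonal complement. By (A) and (B) it has no simple summand, so it is zero. \qed

\medskip\noindent{\bf Proof of Theorem \ref{sharp}.}
(i) By Lemma \ref{inj}, from any weight we can pass to another weight by a step of length $\mu$ or $2\mu$, in either direction, for every small $\mu$. So the weights lying in $a+M$ are dense in $\R$. If $\dim V_h<\infty$ for some $h\in a+M$, then Lemma \ref{gap} gives an interval containing none of them, a contradiction.

(ii) Suppose that the weights are bounded below; the other case is symmetric. Take a small $\mu$ and a weight $h$, and let $V'=\bigoplus_kV_{h+k\mu}$. Apply (A) to the vectors of lowest weight in $V'$. It shows that $c=0$, that the lowest weight is $0$, and that all $d_k$ annihilate $V_0$. By unitarity, the sum of the other weight spaces of $V'$ is invariant under the $d_k$. If this sum were nonzero, its lowest weight would also be $0$ by (A), which is impossible. Thus $V=V_0$ and $\Vir[M]$ acts as zero.

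Finally, let $V$ be a unitary weight $\SVir[M,s]$-module. For $v\in V_h$ and $\eta\in s+M$,
\[
\|G_\eta v\|^2+\|G_{-\eta}v\|^2=\Big(2h+\frac{\eta^2c}3\Big)\|v\|^2 .
\]
Fixing one $\eta$, we see that the weights are bounded below. So $\Vir[M]$ acts as zero, and the same formula then gives $G_\eta v=0$ for all $\eta$. \qed

\bigskip
\centerline{\bf References}
{\small
\begin{enumerate}\itemsep0pt
\item Goodman, R., Wallach, N. R.: Projective unitary positive-energy representations of $\mathrm{Diff}(S^1)$, {\sl J. Funct. Anal.}, {\bf63} (1985), 299--321.
\item Chari, V., Pressley, A.: Unitary representations of the Virasoro algebra and a conjecture of Kac, {\sl Compositio Math.}, {\bf67} (1988), 315--342.
\item Mathieu, O.: Classification of Harish-Chandra modules over the Virasoro Lie algebra, {\sl Invent. Math.}, {\bf107} (1992), 225--234.
\item Patera, J., Zassenhaus, H.: The higher rank Virasoro algebras, {\sl Comm. Math. Phys.}, {\bf136} (1991), 1--14.
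\item Su, Y.: Harish-Chandra modules of the intermediate series over the high rank Virasoro algebras and high rank super-Virasoro algebras, {\sl J. Math. Phys.}, {\bf35} (1994), 2013--2023.
\item Su, Y.: Simple modules over the higher rank super-Virasoro algebras, {\sl Lett. Math. Phys.}, {\bf53} (2000), 263--272.
\item Su, Y.: Classification of Harish-Chandra modules over the higher rank Virasoro algebras, {\sl Comm. Math. Phys.}, {\bf240} (2003), 539--551.
\item Lu, R., Zhao, K.: Classification of irreducible weight modules over higher rank Virasoro algebras, {\sl Adv. Math.}, {\bf206} (2006), 630--656.
\item Guo, X., Lu, R., Zhao, K.: Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras, {\sl Proc. Edinb. Math. Soc.}, {\bf55} (2012), 697--709.
\item Mazorchuk, V.: On unitarizable modules over generalized Virasoro algebras, {\sl Ukrainian Math. J.}, {\bf50} (1998), no.~9.
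\item Bott, R.: On the characteristic classes of groups of diffeomorphisms, {\sl Enseign. Math.}, {\bf23} (1977), 209--220.
\item Friedan, D., Qiu, Z., Shenker, S.: Details of the non-unitarity proof for highest weight representations of the Virasoro algebra, {\sl Comm. Math. Phys.}, {\bf107} (1986), 535--542.
\item Reznikov, A.: Analytic topology of groups, actions, strings and varieties, arXiv:math/0001135.
\item Navas, A.: Actions de groupes de Kazhdan sur le cercle, {\sl Ann. Sci. \'Ecole Norm. Sup.}, {\bf35} (2002), 749--758.
\item Neretin, Yu. A.: {\sl Categories of Symmetries and Infinite-Dimensional Groups}, Oxford: Clarendon Press, 1996.
\item Araki, H.: Factorizable representation of current algebra, {\sl Publ. Res. Inst. Math. Sci.}, {\bf5} (1969/70), 361--422.
\item Vershik, A. M., Gelfand, I. M., Graev, M. I.: Representations of the group $SL(2,R)$, where $R$ is a ring of functions, {\sl Russian Math. Surveys}, {\bf28} (1973), no.~5, 87--132.
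\item Reed, M., Simon, B.: {\sl Methods of Modern Mathematical Physics I: Functional Analysis}, New York: Academic Press, 1980.
\item Gomes, J. F.: The triviality of representations of the Virasoro algebra with vanishing central element and $L_0$ positive, {\sl Phys. Lett. B}, {\bf171} (1986), 75--76.
\item Mazorchuk, V., Zhao, K.: Classification of simple weight Virasoro modules with a finite-dimensional weight space, {\sl J. Algebra}, {\bf307} (2007), 209--214.
\end{enumerate}
}

\end{document}
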